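\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\let\phi=\varphi
\let\kappa=\varkappa
\DeclareMathOperator{\const}{const}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\sP}{\mathsf{P}}

\newtheorem*{Theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Conditional symmetries of a heat transfer equation]{A nonlinear heat
  transfer equation in turbulent media: conditional symmetries of all orders
  in dimensions $n\geq2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

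\begin{abstract}
  We classify the conditional (nonclassical) symmetries of arbitrary order of
  a heat transfer equation in turbulent media, for every nonconstant
  parameter~$k(T)$ and every spatial dimension~$n\geq2$. All of them are
  equivalent to Lie point symmetries unless $k=k_0|T-T_0|^{2/(n+4)}$. In that
  case there are, in addition, exactly one family of order two and one
  symmetry of order four. The result covers the general nonlinear diffusion
  equation.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In the model of~\cite{HT}, the temperature of a turbulent medium obeys the
equation
\begin{equation}\label{eq:T}
  T_t=k^{-1}\Delta T-\frac{n+2}{2}\,k^{-2}\,\nabla k\cdot\nabla T,
  \qquad k=k(T)>0,\quad x\in\mathbb{R}^n.
\end{equation}
Krasil'shchik~\cite{K} classified its symmetries with respect to~$k$ for
$n=1$, $2$, $3$ and used them to obtain exact solutions. The Kirchhoff
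substitution $w=\int k^{-(n+2)/2}\,dT$ brings~\eqref{eq:T} to the form
\begin{equation}\label{eq:w}
  k\,w_t=\Delta w,
\end{equation}
and $u=\int k\,dw$ satisfies the general nonlinear diffusion equation
$u_t=\dv(k^{-1}\nabla u)$. The Lie symmetries of the latter go back
to~\cite{Ovs} for $n=1$ and to~\cite{DKS} for $n=2$,~$3$.

We classify a much wider class of objects, the conditional symmetries of any
order~\cite{FL,Zh}. These are the scalar differential constraints preserved by
the equation. They include Lie symmetries, higher symmetries, and the
nonclassical symmetries $\tau\partial_t+V\cdot\nabla+\psi\partial_w$
of~\cite{BC}.

For $n=1$ no list can be expected, because conditional symmetries correspond
to arbitrary finite-parameter families of solutions~\cite{KP}. For $n\geq2$
the nonclassical symmetries of the linear equation, $k=\const$, are described
in~\cite{Pop}. The closest nonlinear result is~\cite{AGB}, see also the
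account in~\cite{CK}: when $n=2$ and $\tau\neq0$, non-Lie operators exist only
for the diffusivity~$u^{-1/2}$. A constraint of second order in time for that
same equation was noticed in~\cite{KV}. We know of no classification in the
nonlinear case for $\tau=0$, for $n\geq3$, or for higher orders. The theorem of
Section~\ref{sec:sym} removes all three restrictions. It shows that the two
known exceptions, which persist in every dimension, are the only ones.

Orders $r\geq2$ are treated in Section~\ref{sec:high}. Order one, that is,
$\tau=0$, leads in Section~\ref{sec:one} to a problem on conformal foliations
by curves, which is solved in Sections~\ref{sec:n2}--\ref{sec:n4}. Related
rigidity theorems in dimensions $n\geq4$ concern harmonic
morphisms~\cite{Br,Pa} and shear-free flows~\cite{Hu}; we do not use them. For
$n=2$,~$3$ conformal foliations are abundant, see~\cite{BW}, and we argue with
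algebraic curves instead. Exact solutions are discussed in
Section~\ref{sec:exact}.

Throughout, $n\geq2$ and $k\neq\const$. All functions are real analytic, and
all statements are local and refer to generic points.

\section{Symmetries}\label{sec:sym}

Let $\cE$ be the infinite prolongation of~\eqref{eq:w}, with $t$, $x$, and the
$x$-derivatives of~$w$ as coordinates. Denote the total derivatives by $D_t$
and $D=(D_1,\dots,D_n)$, and put $k'=dk/dw\neq0$. The \emph{order} of a
function is counted in these coordinates, so that $w_t$ has order two.

Let $G$ be a function of order $r\geq1$ whose symbol
$\sigma(\xi)=\sum_{|I|=r}\xi^I\partial G/\partial w_I$ is nonzero on
$\{G=0\}$. Let $\cS\subset\cE$ be given by $G=0$ and all its $x$-derivatives.
Then $G$ is a \emph{conditional symmetry} if $D_tG=0$ on~$\cS$. Two conditional
symmetries are \emph{equivalent} if they differ by a nonvanishing factor.

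A vector field $V$ on $\mathbb{R}^n$ is conformal if
$\partial_iV_j+\partial_jV_i=2\lambda\delta_{ij}$, and it is a homothety if in
addition $\lambda=\const$. For a conformal field, $\Delta V=(2-n)\nabla\lambda$
and $\Delta\lambda=0$. Given such a field $V(x)$ and constants $c_0$, $c_1$,
not all zero, put
\[
  \phi=(c_0+c_1t)T_t+V\cdot\nabla T+(2\lambda-c_1)\frac{k}{k_T}.
\]

\begin{Theorem}
  Let $n\geq2$ and $k\neq\const$. Up to equivalence\textup{,} the conditional
  symmetries of Equation~\eqref{eq:T}\textup{,} of all orders\textup{,} are
  the following\textup{:}
  \begin{description}
  \item[Type 1] for any $k$\textup{,} the functions $\phi$ with $V$ a
    homothety and $c_1=2\lambda$\textup{;}
  \item[Type 2] for $k=k_0|T-T_0|^s$ or $k=k_0\exp(sT)$\textup{,} the functions
    $\phi$ with $V$ a homothety\textup{;}
  \item[Type 3] for $k=k_0|T-T_0|^{4/(3n+2)}$\textup{,} all the
    functions~$\phi$\textup{;}
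  \item[Type 4] for $k=k_0|T-T_0|^{2/(n+4)}$\textup{,} the functions
    \[
      D_tk-h(x),\quad\text{where }\Delta h=h^2,\ h\neq0,
      \qquad\text{and}\qquad D_t^2k.
    \]
  \end{description}
  Types \textup{1--3} are Lie point symmetries\textup{,} and Type \textup{4}
  is not equivalent to any of them.
\end{Theorem}

For $n=2$,~$3$, Types 1--3 correspond to the lists of~\cite{K}, where the
exponential case is not singled out. As a by-product, there are no symmetries
$\Phi$ of order greater than two. Indeed, the zero sets of $\Phi-cT_{x_1}$,
$c\in\mathbb{R}$, would fill an open set, while each would lie in
$\{D_t^2k=0\}$.

Put $\cN=\sum_iD_i^2-kD_t$. Conditional symmetries are characterized by
$\cN G|_{\cS}=0$, and symmetries by $\cN G=k'w_tG$. Let
$G=\tau(t)w_t+V\cdot\nabla w-\psi(t,x,w)$, where $V(t,x)$ is conformal for
each~$t$. Then
\begin{multline}\label{eq:det}
  \cN G-k'w_tG=\bigl(k'\psi+(2\lambda-\tau_t)k\bigr)w_t
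  +(\Delta V-kV_t-2\nabla\psi_w)\cdot\nabla w\\
  -\psi_{ww}|\nabla w|^2+k\psi_t-\Delta\psi,
\end{multline}
where $\psi$ is differentiated in $x$ at fixed~$w$. So for a symmetry,
$\psi=(\tau_t-2\lambda)k/k'$ is affine in~$w$ and $V_t=0$. Note that
\[
  (k/k')'=(k/k_T)_T-\frac{n+2}{2}.
\]
If this function is not constant, then $\psi=0$, which is Type~1. If it is a
constant~$c$, the remaining conditions are $\tau_{tt}=0$ and
$(n-2-4c)\nabla\lambda=0$, which gives Types 2 and~3.

The function $k$ of Type~4 is the one with $c=1$, that is, $k''=0$. In this
case an affine change of $w$ gives $k=w$. Then
\[
  \cN(w_t-h)=(w_t+h)(w_t-h),\qquad \cN w_{tt}=3w_tw_{tt},
\]
so the functions of Type~4 are conditional symmetries. They are visibly not
proportional to any~$\phi$. It remains to prove that the list is complete.

\section{Orders $r\geq2$}\label{sec:high}

\subsection{The symbol}

The first step is an instance of the integrability of
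characteristics~\cite{GQS}.

\begin{lemma}\label{lem:symbol}
  Let $G$ be a conditional symmetry of order~$r$. If $r\geq2$\textup{,} then
  $r=2j$ and $\sigma$ is proportional to $|\xi|^{2j}$ on~$\cS$. If
  $r=1$\textup{,} then $\sigma$ is proportional to $e(t,x)\cdot\xi$ for some
  vector field~$e$.
\end{lemma}

\begin{proof}
  The function $\cN G$ has order at most $r+1$ and vanishes on~$\cS$. Hence it
  is a combination of $G$ and the $D_iG$. Linearize this relation on $\cS$ and
  collect the terms of order $r+1$:
  \begin{equation}\label{eq:ham}
    2\,\xi\cdot D\sigma+|\xi|^2k^{-1}Dk\cdot\partial_\xi\sigma
    \equiv0\pmod{\sigma}.
  \end{equation}
  This says that the cone $\{\sigma=0\}$ is invariant under the geodesic flow
  of the metric $k\,dx^2$. The left-hand side is a derivation applied
  to~$\sigma$, so~\eqref{eq:ham} holds for each irreducible complex factor
  of~$\sigma$. Let $\sigma_1$ be a factor that does not divide $|\xi|^2$,
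  normalized so that one of its coefficients equals~$1$.

  A function of order $l$ on $\cS$ has a symbol, a form of degree $l$
  in~$\zeta$ which is defined and nonzero modulo $\sigma(\zeta)$. The operator
  $D_i$ multiplies it by~$\zeta_i$. Suppose that the coefficients of
  $\sigma_1$ have order $l\geq1$, and let $\hat\sigma_1(\xi;\zeta)$ be their
  symbol. By the normalization, $\sigma(\zeta)$ does not divide
  $\hat\sigma_1(\xi;\zeta)$ for generic $\xi$ with $\sigma_1(\xi)=0$.
  By~\eqref{eq:ham}, it divides $(\xi\cdot\zeta)\hat\sigma_1(\xi;\zeta)$. So
  $\xi\cdot\zeta$ is a factor of $\sigma(\zeta)$ for all these~$\xi$.

  There are only finitely many factors. Hence $n=2$, and $\{\sigma=0\}$
  contains two orthogonal non-null lines. Both line fields are geodesic for
  $k\,dx^2$, so this metric is flat, that is, $\Delta\log k=0$ on~$\cS$. But
  then $\sigma$ divides $|\xi|^2$, a contradiction.

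  Thus $\sigma_1$ depends on $t$, $x$, $w$, $\xi$ only. The part
  of~\eqref{eq:ham} that contains $\nabla w$ gives, for $\sigma_1(\xi)=0$,
  \[
    2(\xi\cdot\zeta)\,\partial_w\sigma_1(\xi)
    +|\xi|^2\frac{k'}{k}\,\zeta\cdot\partial_\xi\sigma_1(\xi)=0.
  \]
  Here $\zeta$ is arbitrary if $r\geq2$, and $\sigma(\zeta)=0$ if $r=1$. Take
  $\zeta=\xi$ and use Euler's identity. By the normalization we get
  $\partial_w\sigma_1=0$, which proves the claim for $r=1$. For $r\geq2$ it
  follows that $\partial_\xi\sigma_1=0$ on $\{\sigma_1=0\}$, which is
  impossible. So every factor of the real polynomial $\sigma$ divides
  $|\xi|^2$.
\end{proof}

\subsection{Lower-order terms}

Put $w_l=D_t^lw$. As coordinates on $\cE$ we may take $t$, $x$, and
$H(D)w_l$, where $H$ runs over a basis of homogeneous harmonic polynomials. The
order of $H(D)w_l$ is $2l+\deg H$. By Lemma~\ref{lem:symbol} we may assume that
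$G=w_j-R$, where $R$ has order at most $2j-1$.

\begin{proposition}\label{prop:high}
  If $j=1$\textup{,} then $G=w_t+V\cdot\nabla w-\psi(t,x,w)$ with $V(t,x)$
  conformal. If $j\geq2$\textup{,} then $j=2$\textup{,} $k''=0$\textup{,} and
  $G=w_2$.
\end{proposition}

\begin{proof}
  The function $\cN G$ has order at most $2j$, so $\cN G=\Lambda G$ for some
  function~$\Lambda$. Let $\chi$ be the variation of~$w$ and
  $\chi_l=D_t^l\chi$. The tangent equation is $\Delta\chi=D_t(k\chi)$, and the
  variation of $G$ is
  \[
    \delta G=\sum A_{s,l}(D)\chi_l,
  \]
  where $A_{s,l}(\xi)$ is harmonic of degree~$s$. Here $A_{0,j}=1$, and
  $s+2l\leq2j-1$ for the other nonzero terms. On $\cS$ we have
  $(\cN-\Lambda)\delta G=0$.

  Call the coefficient of the harmonic derivatives of degree $s$ of $\chi_l$
  in this identity its \emph{$(s,l)$-component}. Write $\equiv$ for congruence
  modulo~$|\xi|^2$. For $A=A_{s,l}$,
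  \begin{multline*}
    (\cN-\Lambda)\bigl(A(D)\chi_l\bigr)=(\cN A-\Lambda A)(D)\chi_l
    +2(\xi\cdot DA)(D)\chi_l\\
    +A(D)D_t^{l+1}(k\chi)-kA(D)\chi_{l+1}.
  \end{multline*}
  Separating the harmonic part of $\xi\cdot DA$, we see that $A$ contributes
  \begin{align*}
    &2\,\xi\cdot DA\bmod|\xi|^2&&\text{to }(s+1,l),\\
    &\cN A+\bigl((l+1)D_tk-\Lambda\bigr)A&&\text{to }(s,l),\\
    &\cB A=Dk\cdot\partial_\xi A+\frac{2k}{n+2s-2}\,D\cdot\partial_\xi A
    &&\text{to }(s-1,l+1),\text{ if }s\geq1.
  \end{align*}
  Its other contributions go to components $(s',l')$ with $s'\leq s$,
  $l'\leq l+1$, and $s'+l'<s+l$.

  We use two facts about a harmonic polynomial $B(\xi)$ whose coefficients
  have order at most $2j-2$.
  \begin{itemize}
  \item[(A)] If $B$ has order $i\geq0$, then $\xi\cdot DB\bmod|\xi|^2$ has
    order $i+1$. In particular, $\xi\cdot DB\equiv0$ implies that the
    coefficients of $B$ depend on $t$, $x$ only. This is because the variables
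    of order at most $2j-1$ are free on~$\cS$.
  \item[(B)] If $A\neq0$ is harmonic of degree $s\geq1$ with coefficients
    depending on $t$, $x$ only, then $2\,\xi\cdot DB+\cB A\not\equiv0$.
    Otherwise $B$ would have order at most~$0$ by~(A). The coefficient of
    $\nabla w$ would give $2\xi\,\partial_wB+k'\partial_\xi A\equiv0$, and
    contraction with $\xi$ would give $A\equiv0$.
  \end{itemize}

  \emph{Step 1.} Put $P_l=A_{2(j-l)-1,l}$ and $P_{-1}=0$. The components with
  $s+2l=2j$ are
  \begin{equation}\label{eq:chain}
    2\,\xi\cdot DP_l+\cB P_{l-1}\equiv0\quad(0\leq l<j),\qquad
    \Lambda=(j+1)D_tk+\cB P_{j-1}.
  \end{equation}
  Call the coordinates of order $2j-1$ top variables. We claim that no $P_l$
  depends on them.

  Otherwise take the least $l$ for which $P_l$ does, and let
  $\hat P_l(\xi;\zeta)$ be its symbol. By~\eqref{eq:chain}, for null $\xi$ the
  function $\xi\cdot DP_l$ on $\cS$ has order at most $2j-1$ and is affine in
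  the top variables. So $|\zeta|^{2j}$ divides
  $(\xi\cdot\zeta)\hat P_l(\xi;\zeta)$. This forces $n=2$, with $\hat P_l$
  proportional to $|\zeta|^{2j}/(\xi\cdot\zeta)$.

  Put $z=x_1+ix_2$ and write $P_l(D)=aD_z^s+\bar aD_{\bar z}^s$. We have shown
  that $a$ depends on the top variables only through $p=D_zw_{j-1}$, that
  $a_p\neq0$, and that $D_{\bar z}a$ is affine in the top variables. On~$\cS$,
  the difference $D_{\bar z}a-\frac14ka_pR$ is affine in the top variables
  other than~$p$. Hence so is~$R$. Being real, $R$ is also affine in the top
  variables other than~$\bar p$. But then
  $a_p=-\partial^2R/\partial p\,\partial(D_z^sw_l)=0$, a contradiction.

  Now take the least $l$ with $P_l\neq0$, if there is one.
  By~\eqref{eq:chain} and~(A), its coefficients depend on $t$, $x$ only.
  By~\eqref{eq:chain} and~(B), $l=j-1$. Thus $G-w_j-V\cdot Dw_{j-1}$ has order
  at most $2j-2$ for some conformal field $V(t,x)$. This settles the case
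  $j=1$. It also shows that all $A_{s,l}$ have order at most $2j-2$, and that
  $\Lambda-(j+1)D_tk$ has order at most~$1$.

  \emph{Step 2.} Let $j\geq2$. Suppose that $A_{s,l}\neq0$ for some $s\geq1$,
  and let $M$ be the maximum of $s+l$ over such terms. If $s\geq1$ and
  $s+l=M$, the $(s+1,l)$-component reads $\xi\cdot DA_{s,l}\equiv0$. So the
  coefficients of these $A_{s,l}$ depend on $t$, $x$ only. Take the nonzero one
  with the least~$s$.

  If $s\geq2$, the $(s-1,l+1)$-component reads
  $2\,\xi\cdot DA_{s-2,l+1}+\cB A_{s,l}\equiv0$, contrary to~(B). If $s=1$,
  the $(1,l)$-component reads
  \[
    2\,\xi\cdot DA_{0,l}=(j-l)\,D_tk\,A_{1,l}(\xi)+\text{terms of order}\leq1.
  \]
  By~(A), $A_{0,l}$ has order one. Comparing symbols, we get
  \[
    2(\xi\cdot\zeta)\hat A_{0,l}(\zeta)=(j-l)\frac{k'}{k}|\zeta|^2A_{1,l}(\xi).
  \]
  This fails for real $\zeta\neq0$ and $\xi\perp\zeta$ with
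  $A_{1,l}(\xi)\neq0$.

  \emph{Step 3.} So $A_{s,l}=0$ for $s\geq1$, and the $(1,l)$-components give
  $A_{0,l}=a_l(t)$. Therefore $G=w_j+\sum_{l<j}a_lw_l+g(t,x)$ and
  $\Lambda=(j+1)D_tk$. The $(0,j-1)$-component is
  \[
    \binom{j+1}{2}(k'w_2+k''w_1^2)=a_{j-1}k'w_1+k\,\frac{da_{j-1}}{dt}.
  \]
  For $j\geq3$ the variable $w_2$ is free on~$\cS$, so this is impossible. For
  $j=2$ substitute $w_2=-a_1w_1-a_0w-g$. The powers of $w_1$ give $k''=0$,
  $a_1=0$, and $a_0w+g=0$.
\end{proof}

\subsection{Order two}

\begin{proposition}\label{prop:two}
  Up to equivalence\textup{,} a conditional symmetry of order two is of Types
  \textup{1--3} or is the first function of Type~\textup{4}.
\end{proposition}

\begin{proof}
  Take $G$ as in~\eqref{eq:det}, at first with $\tau=1$, and put
  $\beta=(k'\psi+(2\lambda-\tau_t)k)/\tau$. The condition $\cN G|_{\cS}=0$
  means that $\psi=a(t,x)w+b(t,x)$ and
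  \begin{equation}\label{eq:two}
    \beta V+kV_t=\Delta V-2\nabla a,\qquad \beta\psi+k\psi_t=\Delta\psi.
  \end{equation}
  If $\beta=0$, then $G$ is a Lie symmetry by~\eqref{eq:det}.

  \emph{Let $V\neq0$.} The first equation shows that $\beta$ is affine in~$k$
  and that $V_t=-\rho V$ for some function $\rho(t,x)$. Both $V$ and $\rho V$
  are conformal, so $\nabla\rho=0$. Multiplying $G$ by a function $\tau(t)$,
  we achieve $V_t=0$. Then $\beta$ does not depend on~$w$. Suppose that
  $\beta\neq0$.

  If $k''=0$, take $k=w$. Then $a=\tau_t-2\lambda$, $b=\tau\beta$, and
  $\beta V=(6-n)\nabla\lambda$, so $\beta_t=0$. The coefficient of $w$ in the
  second equation gives $\beta(a+\tau_t)=0$. Hence $\nabla\lambda=0$ and
  $\beta=0$, a contradiction.

  If $k''\neq0$, the constant relations $k'(a_0w+b_0)=a_1k+b_1$ form a space of
  dimension at most one. Otherwise both $k'$ and $wk'$ would be affine in~$k$,
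  and differentiation would give $k''=0$. Therefore
  \[
    (a,\,b,\,\tau_t-2\lambda,\,\tau\beta)=\eta(t,x)\,(a_0,b_0,a_1,b_1),
    \qquad b_1\neq0.
  \]
  The second equation becomes $b_1\eta^2/\tau+k\eta_t=\Delta\eta$. So
  $\eta_t=0$, $\tau$ is constant, and $\Delta\eta=b_1\eta^2/\tau\neq0$. Since
  $\lambda$ is harmonic, $a_1=0$ and $\lambda=0$. The first equation now reads
  $b_1\eta V=-2a_0\tau\nabla\eta$. Thus $V$ is a gradient Killing field, hence
  constant, and $\eta$ is a nonconstant exponential. This contradicts the
  equation for~$\Delta\eta$.

  \emph{Let $V=0$} and $\tau=1$. Then $a=a(t)$ and
  $k'\psi^2+k\psi_t=\Delta b$.

  Suppose first that $\nabla b=0$ and $\psi\neq0$. Then $k'/k=-\psi_t/\psi^2$.
  If $a\neq0$, this rational function of $w$ has its only pole at $w=-b/a$, so
  $b/a$ is constant. Thus in any case $\psi=\psi_0(w)/\tau(t)$, and $\tau G$ is
  a Lie symmetry.

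  Suppose now that $\nabla b\neq0$, and put $\theta=k''/k'$. Differentiate the
  equation in~$w$, divide by~$k'$, and differentiate again:
  \[
    \theta'\psi^2+2a\theta\psi+2a^2+a_t\bigl(1+(k/k')'\bigr)=0.
  \]
  Only $\psi$ depends on $x$ here, so $\theta'=a\theta=0$. If $\theta\neq0$,
  then $a=0$, $b_t=-\theta b^2$, and $\Delta b=cb^2$ with a constant~$c$. The
  $t$-derivative of the last equation gives $\nabla b=0$, a contradiction. So
  we may take $k=w$, and then $b_t=-2ab$ and $\Delta b=b^2$. The $t$-derivative
  of the last equation gives $a=0$. Hence $G=w_t-h(x)$ with $\Delta h=h^2$.
\end{proof}

\section{Order one}\label{sec:one}

The following statement completes the proof of the theorem. Its proof occupies
this section and the next three.

\begin{proposition}\label{prop:one}
  Every conditional symmetry of order one is equivalent to one of Types
  \textup{1--3}.
\end{proposition}

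\subsection{The foliation}

The function $v=1/k$ satisfies
\[
  v_t=v\Delta v+\gamma(v)|\nabla v|^2,\qquad\gamma=-1-(k/k')'.
\]
By Lemma~\ref{lem:symbol}, we may take $G=e(t,x)\cdot\nabla v-\psi(t,x,v)$.
Call a function \emph{basic} if $e$ annihilates it, and let
$\omega^1,\dots,\omega^{n-1}$ be basic functions independent in~$x$. The
solutions of $G=0$ have the form $v=F(t,x,\Phi(t,\omega))$ with $\Phi$
arbitrary. Substitute this into the equation and solve for $\Phi_t$. The
condition $D_tG|_{\cS}=0$ says that the result depends on $x$ only through
$\omega$ and the jet of~$\Phi$.

The coefficient of $\Phi_{ab}$ is $v\,\nabla\omega^a\cdot\nabla\omega^b$. So
after a change of~$\Phi$ we have $v=\mu(t,x)\Phi$, where $\mu>0$ and the
functions $g^{ab}=\mu\nabla\omega^a\cdot\nabla\omega^b$ are basic. We are free
to multiply $\mu$ by a positive basic function. Now
\[
  \Phi_t=g^{ab}\bigl(\Phi\Phi_{ab}+\gamma(\mu\Phi)\Phi_a\Phi_b\bigr)
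  +(L^a\Phi-\omega^a_t)\Phi_a+L\Phi^2-\frac{\mu_t}{\mu}\Phi,
\]
where
\[
  L^a=\mu\Delta\omega^a+2(1+\gamma)\nabla\mu\cdot\nabla\omega^a,\qquad
  L=\Delta\mu+\gamma|\nabla\mu|^2/\mu.
\]
The terms quadratic in $\Phi_a$ show that either $\gamma$ is constant or $\mu$
is basic. In the latter case we take $\mu=1$. Splitting in~$\Phi$, we see that
$L^a$, $L$, $\omega^a_t$, and $\mu_t/\mu$ are basic. The last two conditions
mean that the constraint does not depend on~$t$, so we fix~$t$.

Write $\mu=\exp(2f)$ and $\tilde g=\mu^{-1}dx^2$. Then $\omega$ is a Riemannian
submersion with one-dimensional fibres from $\tilde g$ onto a manifold~$N$. For
constant $\gamma$ put
\[
  m=n+2+4\gamma,
\]
so that $m=0$ is the case of Type~3. A Killing field $K\neq0$ of $\tilde g$
tangent to the fibres is a conformal field of $\mathbb{R}^n$ with
$\lambda=K(f)$, and $G$ is then equivalent to $K\cdot\nabla v-2\lambda v$. So
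\emph{it suffices to find such a field $K$, with $K(f)$ constant unless
$m=0$.}

\subsection{Structure equations}

Norms and products now refer to~$\tilde g$. Let $E$ be the unit field along the
fibres, and let $X$, $Y$, $Z$ be horizontal lifts of vector fields on~$N$.
Horizontal tensors are differentiated along these lifts with the Levi-Civita
connection $\nabla$ of~$N$. A dot denotes the derivative of their components
along~$E$, and $\simeq$ denotes equality modulo basic terms. Put
\[
  \alpha=\tilde\nabla_EE,\qquad JX=\tilde\nabla_XE,\qquad p=E(f),\qquad
  q(X)=X(f).
\]
The operator $J$ is skew, $[X,E]=\alpha(X)E$, and the vertical part of $[X,Y]$
is $-2\ip{JX}{Y}E$. These relations and the Jacobi identity give
\begin{gather}
  \dot q(X)=Xp-p\,\alpha(X),\label{eq:qdot}\\
  \begin{aligned}
    (\nabla_Xq)Y-(\nabla_Yq)X&=-2p\ip{JX}{Y},\\
    (\nabla_X\alpha)Y-(\nabla_Y\alpha)X&=2\ip{\dot JX}{Y}.
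  \end{aligned}\label{eq:curl}
\end{gather}
O'Neill's formulas~\cite{ON} for the curvature $R$ of $\tilde g$ read
\begin{align}
  \ip{R(X,Y)Y}{X}&=\ip{R^N(X,Y)Y}{X}-3\ip{JX}{Y}^2,\label{eq:O1}\\
  \ip{R(X,E)E}{X}&=(\nabla_X\alpha)X-\alpha(X)^2+\ip{JX}{JX},\label{eq:O2}\\
  \ip{R(X,Y)E}{Z}&=\ip{(\nabla_XJ)Y-(\nabla_YJ)X}{Z}+2\ip{JX}{Y}\alpha(Z).
  \label{eq:O3}
\end{align}
Since $\exp(2f)\tilde g$ is flat, for all vectors $A$, $B$, $C$ we have
\[
  R(A,B)C=\sP(B,C)A-\sP(A,C)B+\ip{B}{C}\sP A-\ip{A}{C}\sP B,
\]
where $\sP=\tilde\nabla df-df\otimes df+\frac12|df|^2\tilde g$. Explicitly,
\begin{align*}
  \sP(X,X)&=(\nabla_Xq)X-q(X)^2+\tfrac12(|q|^2+p^2)\ip{X}{X},\\
  \sP(X,E)&=Xp-q(JX)-p\,q(X),\\
  \sP(E,E)&=\dot p-\ip{\alpha}{q}+\tfrac12(|q|^2-p^2).
\end{align*}
For constant $\gamma$ one has $L^a=\Delta_N\omega^a-\ip{\alpha-mq}{d\omega^a}$
and $L=2\tr\sP+m|df|^2$. Hence
\begin{equation}\label{eq:basic}
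  \beta=\alpha-mq\simeq0,\qquad \tr\sP+\frac m2(|q|^2+p^2)\simeq0.
\end{equation}
For nonconstant $\gamma$ we have $f=0$, and $\alpha$ is basic.

If $\alpha$ is basic and closed, write $\alpha=-d\log\chi$ with $\chi$ basic.
Then $K=\chi E$ commutes with horizontal lifts and has basic length, so it is a
Killing field. For $n=2$ this settles the cases $m=0$ and $f=0$.

\emph{In the rest of this section $n\geq3$.}

\begin{lemma}\label{lem:q}
  If $q$ is basic\textup{,} the required field $K$ exists.
\end{lemma}

\begin{proof}
  The form $\alpha$ is basic. For orthonormal $X$, $Y$, the function
  $p\ip{JX}{Y}$ is basic by~\eqref{eq:curl}, and $p^2+3\ip{JX}{Y}^2$ is basic
  by~\eqref{eq:O1}. So $p$ and $J$ are basic, and $\alpha$ is closed
  by~\eqref{eq:curl}. For $K=\chi E$, the function $K(f)=\chi p$ is basic and
  $X(K(f))=K(q(X))=0$.
\end{proof}

So we may assume that $\gamma$ is constant. By~\eqref{eq:curl},
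\begin{equation}\label{eq:Jdot}
  \dot J=\tfrac12d\beta-mpJ.
\end{equation}
Let $\tr_H$ be the horizontal trace and $|J|^2=-\tr J^2$. The trace
of~\eqref{eq:O1} gives
\begin{equation}\label{eq:trace}
  \tr_H\sP=\dv q-|q|^2+\frac{n-1}{2}(|q|^2+p^2)\simeq-\frac{3|J|^2}{2(n-2)}.
\end{equation}
The trace of~\eqref{eq:O2} is
$\dv\alpha-|\alpha|^2+|J|^2=\tr_H\sP+(n-1)\sP(E,E)$. Eliminate $\dv\alpha$ and
$\sP(E,E)$ by~\eqref{eq:basic} and~\eqref{eq:trace}:
\begin{equation}\label{eq:norm}
  |\alpha|^2-m|q|^2+\frac{3m+n-2}{2(n-2)}|J|^2\simeq0.
\end{equation}
The second relation in~\eqref{eq:basic} becomes
\begin{equation}\label{eq:pdot}
  \dot p\simeq\ip{\alpha}{q}-\frac{1+m}{2}|q|^2+\frac{1-m}{2}p^2
  +\frac{3|J|^2}{2(n-2)}.
\end{equation}
Contracting~\eqref{eq:O3} over an orthonormal horizontal frame $X_a$, we get
\begin{equation}\label{eq:mixed}
  (n-2)\bigl(Xp-q(JX)-p\,q(X)\bigr)=\sum_a\ip{(\nabla_{X_a}J)X}{X_a}
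  -2\alpha(JX).
\end{equation}
Finally, for a complex null vector $Z$, formula~\eqref{eq:O2} gives
\begin{equation}\label{eq:null}
  \bigl(\nabla_Z(\alpha-q)\bigr)Z=\alpha(Z)^2-q(Z)^2-\ip{JZ}{JZ}.
\end{equation}

Three degenerate cases can be settled at once.
\begin{itemize}
\item Let $m=0$. Then $\alpha$, $|J|$, and $\dot J$ are basic.
  Differentiating $|J|^2$ twice along $E$ gives $\dot J=0$. So $\alpha$ is
  closed and $K$ exists.
\item Let $m\neq0$ and $J=0$. Then $\dot q=p(q-\alpha)$ by~\eqref{eq:qdot}
  and~\eqref{eq:mixed}. The derivative of~\eqref{eq:norm} along $E$ gives
  $p|\alpha-q|^2=0$, so $\dot q=0$.
\item Let $m=1$, $\beta=0$, and $J\neq0$. Then $|J|$ is basic
  by~\eqref{eq:norm}. So $p=0$ by~\eqref{eq:Jdot}, and $\dot q=0$.
\end{itemize}
It remains to show that $q$ is basic when $m\neq0$, $J\neq0$, and
$(m,\beta)\neq(1,0)$.

For $m\neq1$ put $\kappa=\beta/(m-1)$ and $y=q+\kappa$. Then $\kappa$ is basic,
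and
\[
  \alpha=my-\kappa,\qquad |\alpha|^2-m|q|^2\simeq m(m-1)|y|^2.
\]
If $p$ is basic, then $\ddot y=-mp\dot y$ by~\eqref{eq:qdot}. Differentiating
$|y|^2$ twice, we obtain the implication
\begin{equation}\label{eq:trick}
  p\text{ and }|y|\text{ are basic}\quad\Longrightarrow\quad y\text{ is basic}.
\end{equation}

\section{The case $n=2$}\label{sec:n2}

Here we may assume that $\gamma$ is constant and $m=4(\gamma+1)\neq0$. For any
function $\Psi(\omega)$, with Euclidean operators,
\[
  \Delta(\mu^{m/4}\Psi)=\mu^{m/4-1}\Bigl(g^{11}\Psi_{\omega\omega}
  +L^1\Psi_\omega+\frac m4L\Psi\Bigr).
\]
The coefficients in parentheses are functions of~$\omega$. Take a fundamental
system $\Psi_0$, $\Psi_1$ of the corresponding linear ordinary differential
equation. Then $U=\mu^{m/4}(\Psi_0,\Psi_1)$ is a harmonic map
to~$\mathbb{R}^2$. So $U=A(z)+B(\bar z)$, where $z=x_1+ix_2$, $A$ is a
holomorphic curve in $\mathbb{C}^2$, and $B$ is its conjugate. In this section
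primes denote derivatives in $z$ and~$\bar z$. Put
\[
  P=U\wedge A',\qquad Q=U\wedge B',\qquad I=A'\wedge B'.
\]
The product $4PQ=|U\wedge\nabla U|^2$ equals $\mu^{m-1}$ times a function
of~$\omega$. Hence it is a homogeneous function of $U$ of degree $4-4/m$. If
$I\neq0$, the Euler field of the $U$-plane is
$(Q\partial_z-P\partial_{\bar z})/I$, and Euler's identity gives
\begin{equation}\label{eq:F}
  Q^2\,(U\wedge A'')-P^2\,(U\wedge B'')=\Bigl(2-\frac4m\Bigr)IPQ.
\end{equation}
By analyticity, this holds with $z$ and $\bar z$ independent.

\begin{lemma}\label{lem:line}
  The curve $A$ lies in a complex straight line.
\end{lemma}

\begin{proof}
  Suppose not. Then we may assume $A'\wedge A''\neq0$. Also $I\neq0$, since a
  real holomorphic slope is constant. Let $\cZ\subset\mathbb{C}^6$ be the
  Zariski closure of the arc $(B,B',B'')$. It is irreducible,
  and~\eqref{eq:F} holds for all $z$ and all points of~$\cZ$.

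  Let $\ell_z$ be the tangent line to the curve $-A$ at $-A(z)$. If a point of
  $\cZ$ has $B\in\ell_z$ and $B\neq-A(z)$, then $P=0$ and $U\wedge A''\neq0$.
  So $Q=0$ by~\eqref{eq:F}. That is,
  \begin{equation}\label{eq:par}
    B\in\ell_z,\quad B\neq-A(z)\quad\Longrightarrow\quad
    B'\text{ is parallel to }\ell_z.
  \end{equation}

  Assume first that the projection of $\cZ$ to the $B$-plane is dominant. The
  lines $\ell_z$ foliate some open set. Over it, by~\eqref{eq:par}, the slope
  $u=B_2'/B_1'$ is a function of $B$ that is constant along lines of
  slope~$u$. So on $\cZ$ there is an irreducible polynomial relation
  $M(B_1,B_2,u)=0$, with $M_u\not\equiv0$ and $M_{B_1}+uM_{B_2}\equiv0$
  on~$\cZ$. Differentiating $M=0$ along the original arc, we get $u'=0$. Thus
  $B$ is straight, a contradiction.

  So the projection is dense in an irreducible algebraic curve~$\Gamma$, which
  is not a line. The relations saying that $(B,B',B'')$ is the $2$-jet of a
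  curve in $\Gamma$ are polynomial, so they hold on~$\cZ$. All but finitely
  many points of the projective closure of $\Gamma$ are smooth, finite, and
  covered by points of $\cZ$ with $B'\neq0$. The lines $\ell_z$ are not
  concurrent, so a generic one avoids the exceptional points.
  By~\eqref{eq:par}, it either meets $\Gamma$ at $-A(z)$ or is tangent
  to~$\Gamma$. In both cases $-A$ lies in~$\Gamma$; in the second case this is
  because $-A$ is the envelope of the lines~$\ell_z$.

  Hence, for generic $z_0$, the variety $\cZ$ contains a point with
  \[
    B=-A(z_0),\quad B'=-cA'(z_0),\quad B''=-c^2A''(z_0)-c_1A'(z_0),
    \qquad c\neq0.
  \]
  Put $z=z_0+\varepsilon$ and $W=(A'\wedge A'')(z_0)$. To leading order
  in~$\varepsilon$,
  \begin{gather*}
    P=\tfrac12\varepsilon^2W,\qquad Q=\tfrac12c\,\varepsilon^2W,\qquad
    I=c\,\varepsilon W,\\
    U\wedge A''=\varepsilon W,\qquad U\wedge B''=-c^2\varepsilon W.
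  \end{gather*}
  The terms of order $\varepsilon^5$ in~\eqref{eq:F} give $2=2-4/m$, which is
  absurd.
\end{proof}

If the line has a real direction, then $U$ takes values in a real line. This
line misses the origin, because $\Psi_1/\Psi_0$ is not constant. So $\mu$ is
basic, and this case has been settled.

Otherwise $U=a(z)\mathbf{c}+\overline{a(z)}\,\bar{\mathbf{c}}$, where
$\mathbf{c}$ and $\bar{\mathbf{c}}$ are independent constant vectors.
Now~\eqref{eq:F} reduces to $\operatorname{Re}(a/a')'=2/m$, so the holomorphic
function $(a/a')'$ is constant. Therefore
$K=(a/a')\partial_z+\overline{(a/a')}\,\partial_{\bar z}$ is a homothety with
$\lambda=2/m$. Since $K(U)=U$, it is tangent to the fibres and $K(f)=2/m$. This
is the required field.

\section{The case $n=3$}\label{sec:n3}

Multiplying $\mu$ by a basic function, we make $N$ flat. Let $X$ be the lift of
a constant null vector with $\ip{X}{\bar X}=1$. Then $JX=iSX$ with a real
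function $S\neq0$, and
\[
  [X,\bar X]=-2iSE,\qquad |J|^2=2S^2,\qquad\ip{JX}{JX}=0.
\]
If $m=1$, then $\beta(X)q(X)$ is basic by~\eqref{eq:null}. Since $\beta\neq0$,
the form $q$ is basic. So let $m\neq0$,~$1$.

\subsection{Equations along a fibre}

Write $y$, $\kappa$ for the complex functions $y(X)$, $\kappa(X)$, and put
\[
  \ell=\bar X\kappa,\qquad u=XS+\kappa S,\qquad W=ipS-\tfrac12(p^2+3S^2).
\]
As $N$ is flat, \eqref{eq:trace} is an exact equality.
From~\eqref{eq:qdot}, \eqref{eq:curl}, \eqref{eq:trace}, \eqref{eq:mixed},
and~\eqref{eq:null} we get
\begin{gather}
  Xy=(m+1)y^2-2\kappa y,\qquad \bar Xy=\ell+W,\notag\\
  Xp=iu+(y-\kappa)p+i(1-2m)Sy,\notag\\
  \dot y=iu+(1-m)py+i(1-2m)Sy.\label{eq:ydot}
\end{gather}
Relations~\eqref{eq:Jdot}, \eqref{eq:norm}, and~\eqref{eq:pdot} become
\begin{gather}
  y\bar y+\eta S^2=C,\qquad\eta=\frac{3m+1}{2m(m-1)},\label{eq:C}\\
  \dot S=b-mpS,\qquad\dot p=B+\frac{1-m}{2}p^2+\frac{3m-1}{2m}S^2,
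  \label{eq:ode}
\end{gather}
with real basic functions $b$, $B$, $C$. The formula for $Xp$ implies
\[
  XW=-4Su-2\kappa W+y\bigl(-p^2+2impS+(2m-1)S^2\bigr).
\]
Hence the identity $[X,\bar X]y=-2iS\dot y$ reads
\begin{equation}\label{eq:u}
  6Su=X\ell+2\kappa\ell+my\,(p^2-2ipS+9S^2-2\ell).
\end{equation}
Apply $X$ to~\eqref{eq:C}:
\[
  y\bigl((m+1)(C-\eta S^2)+\bar\ell+\bar W\bigr)+2\eta Su=XC+2\kappa C.
\]
Eliminate $Su$ by~\eqref{eq:u} and multiply by $6m(m-1)$. The result is
\begin{equation}\label{eq:Theta}
  \begin{gathered}
    y\,\Theta=\Theta_1,\\
    \Theta=\Theta_0+4mp^2-4im(3m-1)pS+3(3m-1)(m+1)S^2,
  \end{gathered}
\end{equation}
where $\Theta_0$ and $\Theta_1$ are basic.

\subsection{Rigidity}

If $S$ is basic, then so are $p$ and $|y|$ by~\eqref{eq:ode}
and~\eqref{eq:C}, and~\eqref{eq:trick} finishes the proof. If $\eta=0$ and
$C=0$, then $y=0$. Assume that neither case occurs, and fix a generic fibre. We
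shall reach a contradiction.

Along the fibre, $S$ is not constant and
\begin{equation}\label{eq:curve}
  (C-\eta S^2)\,\Theta\bar\Theta=|\Theta_1|^2.
\end{equation}
So the trajectory $(p,S)$ lies on an irreducible algebraic curve
$\Gamma\subset\mathbb{C}^2$, and the vector field~\eqref{eq:ode} is tangent
to~$\Gamma$. Consider a pole of $S$ on the normalization of the projective
closure of~$\Gamma$. By~\eqref{eq:curve}, $\Theta\bar\Theta$ is bounded there.
Hence $p/S$ has a finite limit~$\rho$, and for one choice of the sign
\[
  4m\rho^2\pm4im(3m-1)\rho+3(3m-1)(m+1)=0.
\]
Also $dp/dS\to\rho$, so~\eqref{eq:ode} gives
\begin{equation}\label{eq:rho}
  m(m+1)\rho^2+3m-1=0.
\end{equation}
If $\rho=0$, then $m=1/3$. Otherwise substitute $3m-1=-m(m+1)\rho^2$ in the
previous equation to get $\pm4im(m+1)\rho=4-3(m+1)^2$. Squaring and
using~\eqref{eq:rho} again,
\[
  0=\bigl(3(m+1)^2-4\bigr)^2-16m(m+1)(3m-1)=(m-1)^2(3m+1)^2.
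\]
Thus $m=\pm1/3$.

\emph{Let $m=1/3$.} Then $\Theta=\Theta_0+\frac43p^2$ and $\eta=-9/2$. The
functions $y$ and $\bar y$ are rational on~$\Gamma$. If $p$ is not basic, this
follows from~\eqref{eq:Theta}. If $p$ is basic, then $\ddot y=-mp\dot y$ and
$\ddot S=-mp\dot S$, so $y$ is affine in~$S$ on the fibre.

At a pole of $S$ the function $p$ is bounded, and hence so is $\dot S/S$.
Therefore the logarithmic derivative of every nonzero rational function is
bounded there. By~\eqref{eq:C}, either $y$ or $\bar y$ has a pole there. In the
first case~\eqref{eq:ydot} and~\eqref{eq:u} give $\dot y/y\sim\frac56iS$, which
is unbounded. In the second case the conjugate equations apply in the same way.

\emph{Let $m=-1/3$.} Then $y\bar y=C>0$ and
\[
  \Theta=\Theta_0-\tfrac43(p+3iS)(p-iS).
\]
If $\Theta_1=0$, then $pS$ and $p^2+3S^2$ are constant on the fibre, and so
is~$S$. Hence $\Theta_1\neq0$.

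The quartic~\eqref{eq:curve} is even, and its leading form is a multiple of
$(p^2+9S^2)(p^2+S^2)$. By~\eqref{eq:rho}, its real component $\Gamma$ meets the
line at infinity only at $p=\pm3iS$. So $\Gamma$ is a conic with leading form
$p^2+9S^2$. There is only one such component, so it is centrally symmetric:
$\Gamma$ is an ellipse $p^2+9S^2=\const$. On it
\[
  0=p\dot p+9S\dot S=p\bigl(B+\tfrac23(p^2+9S^2)\bigr)+9bS,
\]
and therefore $b=0$.

The fibre was generic, so $b$ vanishes identically and $S\exp(mf)$ is basic.
Then $u=S(c-my)$ with $c$ basic. By~\eqref{eq:ydot}, the relation
$\operatorname{Re}(\bar y\dot y)=0$ becomes
\[
  \tfrac43Cp+S\operatorname{Re}(ic\bar y)=0,\qquad\bar y=C\Theta/\Theta_1.
\]
This is a polynomial identity in $p$, $S$, so it holds on the whole ellipse. It
fails at the points with $S=0$. The case $n=3$ is complete.

\section{The case $n\geq4$}\label{sec:n4}

Evaluate horizontal tensors on a complex null vector~$Z$. Write $q$, $\alpha$,
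$y$, etc., for their values, and $Zq=(\nabla_Zq)Z$, etc. Put
$\cJ=-\ip{JZ}{JZ}$. The Ricci contraction of~\eqref{eq:O1} gives
$(n-3)\sP(Z,Z)\simeq3\cJ$. The left-hand side of~\eqref{eq:O3} vanishes for
$X=Z$, $Y=JZ$. Hence
\begin{equation}\label{eq:Z}
  Zq\simeq q^2+\frac{3}{n-3}\cJ,\qquad Z\cJ=4\alpha\cJ.
\end{equation}
We use repeatedly that a root of a nonzero polynomial with basic coefficients
is basic.

If $m=1$, then $\cJ\simeq-2\beta q$ by~\eqref{eq:null}. Apply $Z$ and
use~\eqref{eq:Z}. This gives a quadratic equation for $q$ with basic
coefficients and leading term $6\beta q^2$. Since $\beta\neq0$, the form $q$ is
basic.

Let $m\neq0$,~$1$. Then~\eqref{eq:null} reads
\begin{equation}\label{eq:Zy}
  Zy=(m+1)y^2-2\kappa y+\frac{\cJ}{m-1}.
\end{equation}
Comparison with~\eqref{eq:Z} shows that
\[
  \cR=m(m-1)y^2-\Bigl(\frac{3(m-1)}{n-3}-1\Bigr)\cJ
\]
is basic.

\subsection{$n\geq5$}

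If $Z$ and $Z'$ span a totally isotropic plane, then $\ip{R(Z,Z')Z'}{Z}=0$. So
$\ip{JZ}{Z'}$ is basic by~\eqref{eq:O1}. The bivectors of such planes span
$\Lambda^2\mathbb{C}^{n-1}$, because $n-1\geq4$. Hence $J$ is basic. As $\cR$
is basic, so is~$y$.

\subsection{$n=4$}

Now $\cR=m(m-1)y^2-(3m-4)\cJ$, and we may assume $m\neq4/3$. By~\eqref{eq:Z}
and~\eqref{eq:Zy},
\[
  Z\cR+4\kappa\cR=2my\bigl((m^2-1)y^2+(9-6m)\cJ\bigr).
\]
The left-hand side is basic. Eliminating $\cJ$, we obtain
\[
  (m-1)(m-2)(3m-2)\,y^3+(9-6m)\cR\,y\simeq0.
\]
So $y$ is basic unless $\cR=0$ and $m$ is $2$ or $2/3$. In these two cases
$3(m-1)^2=2m-1$ and $\cJ=(m-1)^2y^2$.

Return to real tensors and write $JX=\Omega\times X$, so that
$\cJ=\Omega(Z)^2$. For a suitable orientation of $N$ we get
\[
  \Omega=(m-1)y=\alpha-q.
\]
The cyclic sum of~\eqref{eq:O3} gives $\dv\Omega=-\ip{\alpha}{\Omega}$, that
is, $\dv y=-m|y|^2+\ip{\kappa}{y}$. On the other hand, by~\eqref{eq:trace},
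\[
  \dv y\simeq-\tfrac32|\Omega|^2-\tfrac12|q|^2-\tfrac32p^2
  \simeq-m|y|^2+\ip{\kappa}{y}-\tfrac32p^2.
\]
Hence $p$ is basic.

For $m=2$, relation~\eqref{eq:norm} says that $|y|$ is basic,
and~\eqref{eq:trick} applies. For $m=2/3$, use~\eqref{eq:mixed}, which now
reads $dp=pq+\frac12\curl\Omega$. By~\eqref{eq:curl},
$\curl\Omega\simeq-2(m-1)p\,\Omega$. So $m(2-m)py$ is basic. If $p\neq0$, then
$y$ is basic. If $p=0$, then $\dot q=0$ by~\eqref{eq:qdot}.

In all cases Lemma~\ref{lem:q} applies. This proves
Proposition~\ref{prop:one}. Together with Propositions~\ref{prop:high}
and~\ref{prop:two}, it proves the theorem.\qed

\section{Exact solutions}\label{sec:exact}

By the theorem, unless $k$ is of Type~4, every solution obtained from a single
conditional symmetry is invariant under a Lie point symmetry. This applies to
dilute gases, $k=k_BT$, in every dimension $n\geq2$. Overdetermined systems of
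several constraints lie outside the theorem.

For $k$ of Type~4 the equation is $kk_t=\Delta k$. Both non-Lie constraints
lead to the ansatz that is known for $n=2$ from~\cite{AGB,KV}:
\[
  T=T_0\pm\left(\frac{a(x)+t\,h(x)}{k_0}\right)^{(n+4)/2},\qquad
  \Delta h=h^2,\quad\Delta a=ha.
\]
For example, take $h=6/x_1^2$. The classical Darboux transformation for this
potential then produces a solution from any harmonic function $H$ of $n$
variables:
\[
  k=\frac{6t}{x_1^2}+H_{x_1x_1}-\frac{3H_{x_1}}{x_1}+\frac{3H}{x_1^2},
\]
valid wherever the right-hand side is positive.

\end{document}
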